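\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\prop}[1]{\medskip\noindent$\bullet$\,\textbf{Proposition #1}\,$\bullet$\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title{\textbf{\textsc{Parameterizing Qudit States\\ with Prescribed Trace Invariants}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Up to a unitary transformation, a state $\varrho$ of an $N$-level system is fixed by its spectrum, or equivalently by the invariants $t_j=\mathrm{tr}\,\varrho^j$. Khvedelidze, Mladenov and Torosyan represented the spectra with a given $t_2$ as a spherical polyhedron and described it for $N\le4$. This article determines for which $m$ a polyhedral description holds in all dimensions when $t_2,\dots,t_m$ are prescribed. The answer is $m\le3$. For $m=2$ we give a closed-form parameterization by a product of two simplices, and for $m=3$ we write down a convex polytope with the same faces. For every $m\ge4$ and all large $N$ there is an open set of values of the invariants for which no such polytope exists. The obstruction is a planar three-web that cannot be straightened. The same construction disproves the conjecture of Lien and Schabert that the strata of a slice of hyperbolic polynomials always form the face lattice of a polytope.
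\end{abstract}

\tableofcontents

\section{Introduction}

Two structures shape the state space $\mathfrak{P}_N$ of an $N$-level quantum system: convexity and the action of the unitary group. Both are visible in the orbit space $\mathfrak{P}_N/SU(N)$. In terms of eigenvalues this space is a simplex, whose faces record the rank and the degeneracies of a state. Its natural polynomial coordinates, however, are the traces $t_j=\mathrm{tr}\,\varrho^j$. One is therefore led to ask how much of the polyhedral structure remains when some of the traces are fixed.

Khvedelidze, Mladenov and Torosyan \cite{KMT} fixed $t_2$, that is, the Bloch radius, and parameterized the remaining freedom by the points of a spherical polyhedron. They found this polyhedron for $N\le4$ and left its explicit form for general $N$ open. Nested ranges for the spherical angles in arbitrary dimension were later given in \cite{Alsing}. Level sets of several power sums have been studied in real algebraic geometry \cite{Ursell,Arnold,Givental,Kostov,ABDR}. For real eigenvalues without the positivity constraint, Lien \cite{Lien} asked whether their strata always fit together like the faces of a convex polytope. Lien and Schabert \cite{LS} conjectured that they do, and proved that generically the strata are dual to a shellable simplicial sphere.

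Below we show that \emph{the level sets of $(t_2,\dots,t_m)$ in $\mathfrak{P}_N/SU(N)$ have the face structure of convex polytopes, for all $N$ and all values of the invariants, if and only if $m\le3$.} We also show that the conjecture of \cite{LS} is false.

Section \ref{sec:orbit} fixes the notation. Section \ref{sec:level} treats in turn the cases $m=2$, $m=3$ and $m\ge4$. Section \ref{sec:concl} relates the results to earlier work and states their limitations. The two auxiliary propositions behind the case $m\ge4$ are proved in the Appendices.

\section{The orbit space}\label{sec:orbit}

\subsection{The orbit space as an ordered simplex}

We identify $\mathfrak{P}_N/SU(N)$ with
\[
\Delta_{N-1}=\Bigl\{\br\in\R^N\ \Big|\ r_1\ge\dots\ge r_N\ge0,\ \sum_i r_i=1\Bigr\}.
\]
Its vertices are the spectra $\bpi_k=(1/k,\dots,1/k,0,\dots,0)$, $1\le k\le N$, and
\[
\br=\sum_{k=1}^Np_k\bpi_k,\qquad p_k=k(r_k-r_{k+1}),\qquad r_{N+1}:=0 .
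\]
Up to normalization, the $p_k$ are the gap coordinates of \cite{Gazeau}. We call $S(\br)=\{k\mid p_k>0\}$ the \emph{type} of $\br$. A state of type $\{k_1<\dots<k_\ell\}$ has rank $k_\ell$. Its distinct non-zero eigenvalues $\lambda_1>\dots>\lambda_\ell$ have multiplicities $k_a-k_{a-1}$, where $k_0=0$. Hence
\begin{equation}\label{eq:traces}
t_j=\sum_{a=1}^{\ell}(k_a-k_{a-1})\lambda_a^j,\qquad
\mathrm{rank}\,\frac{\partial(t_1,\dots,t_m)}{\partial(\lambda_1,\dots,\lambda_\ell)}=\min(m,\ell),
\end{equation}
because the Jacobian is a Vandermonde matrix with rescaled rows and columns.

\subsection{Level sets as stratified spaces}

For $\bc=(c_2,\dots,c_m)$ put
\[
\cO_m(\bc)=\{\br\in\Delta_{N-1}\mid t_j(\br)=c_j,\ 2\le j\le m\}.
\]
Let $\cS_m(\bc)$ be the set of types occurring in $\cO_m(\bc)$, ordered by inclusion. We call a non-empty level set \emph{polytopal} if $\cS_m(\bc)$ is isomorphic to the poset of non-empty faces of a convex polytope. The model case is a section of $\Delta_{N-1}$ by an affine subspace: its non-empty faces correspond exactly to the types that occur in it.

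We call $\bc$ \emph{generic} if every type in $\cS_m(\bc)$ has at least $m$ elements. The other values form the image of the faces of $\Delta_{N-1}$ of dimension at most $m-2$, which is a compact null set in $\R^{m-1}$. For generic $\bc$, the family $\cS_m(\bc)$ is closed under passing to supersets. Indeed, by \eqref{eq:traces} and the implicit function theorem, the vanishing $p_k$ can be given any sufficiently small non-negative values.

\section{Level sets of the trace invariants}\label{sec:level}

\subsection{$\cO_2$ as a product of two simplices}

The Bloch radius $r$ is defined by $t_2=\frac1N+\frac{N-1}{N}r^2$. Since $t_2(\bpi_k)=1/k$, the sphere of radius $r$ passes through $\bpi_k$ when
\[
r^2=\frac{N-k}{k(N-1)} .
\]
Between two consecutive such radii it separates $\bpi_1,\dots,\bpi_k$ from the other vertices, and so it cuts $k(N-k)$ edges of the simplex.

\paragraph{QUTRIT AND QUATRIT $\bullet$} For $N=3$ two edges are cut, and $\cO_2$ is an arc. For $N=4$ the numbers are $3,4,3$, with transitions at $r^2=1/9$ and $1/3$. These are the spherical triangles and quadrilaterals of \cite{KMT}.

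\paragraph{QUDIT $\bullet$} For $c_2=1/N$ and $c_2=1$ the level set is a point. Otherwise define $k$ by $\frac1{k+1}\le c_2<\frac1k$, and put
\[
X=\mathrm{conv}(\bpi_1,\dots,\bpi_k),\qquad Y=\mathrm{conv}(\bpi_{k+1},\dots,\bpi_N).
\]

\prop{I} \textit{The formula
\begin{equation}\label{eq:param}
\br=\bv+\theta\,\bw,\qquad \bw=\bu-\bv,\qquad
\theta=\frac{\sqrt{(\bv\cdot\bw)^2+\bw^2\,(c_2-\bv^2)}-\bv\cdot\bw}{\bw^2},
\end{equation}
with $(\bu,\bv)\in X\times Y$, parameterizes $\cO_2(c_2)$. It is a homeomorphism if $c_2>\frac1{k+1}$. If $c_2=\frac1{k+1}$, it collapses $X\times\{\bpi_{k+1}\}$ to a point and is injective elsewhere. In both cases there is a type-preserving homeomorphism from $\cO_2(c_2)$ onto the polytope}
\[
Q_2=\{\br\in\Delta_{N-1}\mid r_1=c_2\}.
\]

\begin{proof}
Every point of $\Delta_{N-1}$ lies on a segment $[\bv,\bu]$ with $\bu\in X$, $\bv\in Y$. The segment is unique unless the point is in $X\cup Y$. On $X$ we have $t_2\ge1/k>c_2$. On $Y$ we have $t_2\le\frac1{k+1}\le c_2$, and the first inequality is strict except at $\bpi_{k+1}$.

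From $\bpi_i\cdot\bpi_j=1/\max(i,j)$ we get $\bu\cdot\bv=v_1\ge\bv^2$, that is, $\bv\cdot\bw\ge0$. Thus $t_2$ increases strictly from $\bv$ to $\bu$, and it takes the value $c_2$ exactly once, at the point \eqref{eq:param}. Moreover $0<\theta<1$, so that the type is $S(\bu)\cup S(\bv)$, except when $\bv=\bpi_{k+1}$ and $c_2=\frac1{k+1}$. In that case $\theta=0$.

The linear function $r_1$ satisfies the same inequalities on $X$ and $Y$ as $t_2$. The same construction therefore maps $X\times Y$ onto $Q_2$, with the same fibres and the same types. Both maps are quotient maps, since $X\times Y$ is compact, and they induce the required homeomorphism.
\end{proof}

For example, as $r$ grows for $N=5$, one meets a tetrahedron, two triangular prisms and a tetrahedron. The transitions are at $r^2=1/16$, $1/6$ and $3/8$.

\subsection{$\cO_3$ as a hyperplane section}

Let $1/N<c_2<1$. For $jc_2>1$ put
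\[
\eta_j=\frac{j^2c_3-3jc_2+2}{(jc_2-1)^{3/2}},\qquad
\kappa_j=\frac j2\Bigl(1-\frac{\eta_j}{\sqrt{\eta_j^2+4}}\Bigr),
\]
and define a linear function on $\Delta_{N-1}$ by
\[
\Lambda=\sum_{j=1}^N\omega_jp_j,\qquad
\omega_j=\begin{cases}jc_2-1,& jc_2<1,\\ c_2^2-c_3,& jc_2=1,\\ \kappa_j\,(c_2-1/j),& jc_2>1.\end{cases}
\]

\prop{II} \textit{For all $N$ and $c_3$, the types occurring in $\cO_3(c_2,c_3)$ are exactly those occurring in the polytope $Q_3=Q_2\cap\{\Lambda=0\}$. In particular, every non-empty level set $\cO_3$ is polytopal.}

\begin{proof}
By Proposition I we may speak of the faces of $\cO_2$. We first show that $t_3-c_3$ on $\cO_2$ and $\Lambda$ on $Q_2$ have the same sign at corresponding vertices. At a vertex $\bpi_j$ with $jc_2=1$, both equal $c_2^2-c_3$.

Every other vertex has a type $\{i,j\}$ with $ic_2<1<jc_2$. Put $e=jc_2-1$. The corresponding point of $\cO_2$ has the non-zero eigenvalues
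\[
\frac1j\Bigl(1+\sqrt{e(j-i)/i}\Bigr)\quad\text{and}\quad\frac1j\Bigl(1-\sqrt{ei/(j-i)}\Bigr),
\]
with multiplicities $i$ and $j-i$. Consequently
\[
j^2t_3=1+3e+e^{3/2}\,\frac{j-2i}{\sqrt{i(j-i)}} .
\]
The last fraction decreases strictly with $i\in(0,j)$ and equals $\eta_j$ at $i=\kappa_j$. So $t_3-c_3$ has the sign of $\kappa_j-i$. At the corresponding vertex of $Q_2$ we have $p_i(1/i-c_2)=p_j(c_2-1/j)=:q>0$, and hence $\Lambda=q(\kappa_j-i)$.

Now consider a face of positive dimension. Its type $S$ has at least three elements. By \eqref{eq:traces}, $t_3$ has no local extremum on any open face of positive dimension. Its extrema on the closed face are therefore attained only at vertices, and in particular $t_3$ is not constant on these vertices. The open face is connected and dense in the closed one. Hence $S$ occurs in $\cO_3$ if and only if $t_3-c_3$ takes both signs at the vertices of the face. The same rule decides whether $S$ occurs in $Q_3$, because $\Lambda$ is linear and does not vanish at all of these vertices.
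\end{proof}

\subsection{$\cO_m$ beyond convex polytopes}

With one more invariant the polyhedral description fails.

\prop{III} \textit{For every $m\ge4$ there is $N_0$ with the following property. For each $N\ge N_0$ there is a non-empty open set of values $\bc\in\R^{m-1}$ for which $\cO_m(\bc)$ is non-empty and not polytopal.}

\medskip
The failure is not caused by the positivity of $\varrho$. Following \cite{LS}, a \emph{hyperbolic slice} is the set of monic real-rooted polynomials of degree $n$ whose next $s$ coefficients are prescribed. It is \emph{generic} if each of its members has at least $s$ distinct roots. Its closed strata are defined by requiring given pairs of consecutive roots to coincide. The conjecture of \cite{LS} states that these strata, ordered by inclusion, always form the face lattice of a polytope.

\prop{IV} \textit{For every $s\ge5$ and all sufficiently large $n$ there is a generic hyperbolic slice whose poset of strata is not the face lattice of a polytope.}

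\subsubsection{A three-web without a linear model}

The function
\[
\phi(\tau)=\frac{1+\tau}{\sqrt{2+\tau}},\qquad \phi'(\tau)=\frac{3+\tau}{2(2+\tau)^{3/2}},
\]
is analytic and increasing for $\tau>-2$. The ratio $\phi(\tau)/\phi(-\tau)$ increases from $0$ to $\infty$ on $(-1,1)$. So the rule
\begin{equation}\label{eq:F}
F\bigl(z\phi(-\tau),\,z\phi(\tau)\bigr)=z,\qquad z>0,\quad |\tau|<1,
\end{equation}
defines an analytic function on the positive quadrant, homogeneous of degree one. Its partial derivatives $F_1,F_2$ are positive, and $F_1/F_2=\phi'(\tau)/\phi'(-\tau)$. In the octant $x_1,x_2>0>x_3$ put
\[
f(x)=F(x_1,x_2)+x_3,\qquad \Sigma=\{f=0\}.
\]
The three families of curves $x_i=\mathrm{const}$ form a three-web on the cone $\Sigma$.

Let $D_1=D_2=\mathbb{Q}_{>0}$, let $D_3=-\mathrm{e}\,\mathbb{Q}_{>0}$, where $\mathrm e$ is Euler's number, and let $D=D_1\times D_2\times D_3$. Since $F$ takes algebraic values at rational points, $D$ does not meet $\Sigma$. A point of $D$ is \emph{upper} if $f>0$ and \emph{lower} if $f<0$. A \emph{crossing} is a pair of an upper and a lower point that differ in only one coordinate. It involves four parameters: two values of one coordinate and one value of each of the others.

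Let $A_i\subset D_i$. A \emph{model} of $A=A_1\times A_2\times A_3$ assigns a vector $g_i(x)\in\R^3$ to each $x\in A_i$, subject to the following condition. For every crossing in $A$, the four vectors satisfy exactly one linear relation up to scale, and all its coefficients are positive.

\prop{V} \textit{There are finite sets $A_i\subset D_i$ for which $A$ has no model.}

\medskip
On the other hand, every finite piece of the web appears in the orbit space.

\prop{VI} \textit{Let $A_i\subset D_i$ be finite and let $m\ge4$. For all sufficiently large $N$ there are
\begin{itemize}
\item[a)] distinct integers $k_i(x)\in\{1,\dots,N\}$, for $x\in A_i$ and $i=1,2,3$,
\item[b)] a set $E$ of $m-4$ further integers in $\{1,\dots,N\}$,
\item[c)] a non-empty open set of values $\bc$,
\end{itemize}
such that, for each of these $\bc$ and each crossing in $A$, the four integers of the crossing together with $E$ form a type in $\cS_m(\bc)$. The same holds for hyperbolic slices with $n=N+1$ and $s=m+1$. There $\bc$ lists the prescribed coefficients, and the type of a polynomial with roots $\sigma_1\ge\dots\ge\sigma_n$ is $\{k\mid\sigma_k>\sigma_{k+1}\}$.}

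\medskip
Propositions VI and V are proved in Appendices \ref{app:A} and \ref{app:B}.

\subsubsection{Passing to the Gale diagram}

\begin{proof}[Proof of Propositions III and IV]
Take $A$ from Proposition V; it necessarily contains a crossing. Apply Proposition VI with $N>m$, and discard the non-generic values of $\bc$. What remains is a non-empty open set. For $\bc$ in it, the occurring types form a family $\cS$ of subsets of $\{1,\dots,N\}$. This family is closed under passing to supersets, and its smallest members have $m$ elements. In the hyperbolic case the same statements follow from the Vandermonde determinant as in Section \ref{sec:orbit}, and the non-empty closed strata correspond to the members of $\cS$.

Suppose $\cS$ is the poset of non-empty faces of a polytope $Q$. We form its Gale diagram in the usual way \cite{Ziegler}. The dimension of $Q$ is $d=N-m$, and its facets are the members of $\cS$ of the form $\{1,\dots,N\}\setminus\{k\}$. For such $k$, let $\ell_k$ be an affine function that vanishes on the facet and is positive on the rest of $Q$. For all other $k$ put $\ell_k=1$.

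After homogenization, $(\ell_1,\dots,\ell_N)$ embeds $\R^{d+1}$ as a subspace $V\subset\R^N$. Let $g_k$ be the class of the $k$-th unit vector in $\R^N/V\cong\R^{m-1}$. An $m$-element set $S\in\cS$ is a vertex of $Q$. It lies precisely on the facets labelled by $k\notin S$, and their hyperplanes have no other common point. So the vectors of $V$ supported in $S$ are the multiples of a single vector, which is positive on $S$. In other words, the $g_k$ with $k\in S$ satisfy exactly one relation, and it is positive.

In particular, the $m-4$ vectors $g_k$, $k\in E$, are independent. The quotient by their span is $\R^3$, and there the images of the vectors $g_{k_i(x)}$ form a model of $A$. This contradicts Proposition V.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The description of spectra through power sums goes back to Ursell \cite{Ursell} for non-negative variables, and to Arnold, Givental and Kostov \cite{Arnold,Givental,Kostov} for real ones. Much of what followed supports a polyhedral picture. Acevedo, Blekherman, Debus and Riener \cite{ABDR} proved that the \emph{image} of the simplex under $(t_2,\dots,t_m)$ has the combinatorial structure of a cyclic polytope. For generic hyperbolic slices, the face numbers obey the same $g$-theorem as those of simple polytopes \cite{LS}. Propositions III and IV show that the \emph{fibres} of these maps need not be polytopal. Proposition I is elementary. In comparison with the angular ranges of \cite{Alsing}, it provides a product domain and identifies all the faces.

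The bound $s\ge5$ in Proposition IV is also sharp. By \cite{LS}, a generic slice with $2\le s<n$ is dual to a combinatorial $(d-1)$-sphere, where $d=n-s$, and this sphere has at most $n-1=d+s-1$ vertices. Mani \cite{Mani} proved that every combinatorial $(d-1)$-sphere with at most $d+3$ vertices is the boundary of a polytope. So generic slices with $s\le4$ are polytopal.

Several ingredients of Appendix \ref{app:B} are classical. Thomsen's closure condition, the curvature of a web and the problem of straightening a web are treated in \cite{BB}. Regularity of solutions of functional equations by integration is a standard device \cite{Jarai}. The additional difficulty here is that a polytope supplies only finitely many inequalities, so that models of larger and larger sets may degenerate.

Two limitations should be stated. Proposition II identifies the faces of $\cO_3$ but gives no coordinates on it. Proposition V is proved by compactness, so we obtain no numerical value of $N_0$. The smallest non-polytopal qudit remains to be found.

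\appendix
\section*{Appendix}

\section{Constructing spectra of prescribed types}\label{app:A}

In this Appendix we prove Proposition VI.

\paragraph{Staircases $\bullet$}
A spectrum is encoded by the function $K(\lambda)=\#\{i\mid r_i>\lambda\}$, $\lambda\ge0$. Its positive values are the elements of the type, and
\[
t_j=j\int_0^\infty\lambda^{j-1}K(\lambda)\,d\lambda .
\]
For the moment we allow any non-increasing step function of bounded support, and call its positive values \emph{levels}. A set of $m$ levels is \emph{admissible} for $(c_1,\dots,c_m)$ if some such function has exactly these levels and has $t_j=c_j$ for $j\le m$. By \eqref{eq:traces}, which holds for real $k_a$ as well, admissibility is an open condition on the levels and the $c_j$.

\paragraph{Four invariants $\bullet$}
Let $L$ be large and use the variable $\sigma=\lambda-L$. Let $K_0$ equal $2$ on $[-L,-1)$, $1$ on $[-1,1)$ and $0$ afterwards. We prescribe $t_1,\dots,t_4$ to be those of $K_0$. This means that $\int q\,(K-K_0)\,d\sigma=0$ for all polynomials $q$ of degree at most three. For small $\varepsilon>0$ we choose the levels
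\[
k_1(x_1)=1-\varepsilon x_1^{-2},\qquad k_2(x_2)=1+\varepsilon x_2^{-2},\qquad k_3(x_3)=2+4\varepsilon L^{-4}x_3^{-2}.
\]

Fix a crossing. Let $\nu$ be the step function equal to
\[
4L^{-4}x_3^{-2}\ \text{ on }(-L,-1),\qquad x_2^{-2}\ \text{ on }(-1,\tau),\qquad -x_1^{-2}\ \text{ on }(\tau,1),
\]
with one modification. The interval of the coordinate that takes two values is split by a further step, and carries the two corresponding values in decreasing order. Thus $\nu$ has two movable steps. We look for $K$ of the form $K_0+\varepsilon\nu$, except that the two large steps are moved from $\pm1$ to $\pm1+\varepsilon e_\pm$.

After division by $\varepsilon$, the four conditions are polynomial in $\varepsilon$ and the unknowns. At $\varepsilon=0$ they read
\[
e_-\,q(-1)+e_+\,q(1)+\int_{-L}^1q\,\nu\,d\sigma=0 .
\]
The choices $q=1$ and $q=\sigma$ determine $e_\pm$. The choices $q=1-\sigma^2$ and $q=\sigma(1-\sigma^2)$ do not involve $e_\pm$. Write the position of a step in $(-L,-1)$, if there is one, as $-L\vartheta$. These two equations are then polynomial in $1/L$, and at $1/L=0$ they become
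\begin{equation}\label{eq:limit}
\int_{-1}^1(1-\sigma^2)\,\nu\,d\sigma=0,\qquad -\int_{-1}^1\sigma(1-\sigma^2)\,\nu\,d\sigma=\Gamma .
\end{equation}
Here $\Gamma=x_3^{-2}$ if $x_3$ takes one value. Otherwise $\Gamma$ is the convex combination of the two values of $x_3^{-2}$ with weight $\vartheta^4$ on the smaller one.

If $\nu$ has a single step $\tau$ in $(-1,1)$, the first equation says that
\[
x_1^{-2}=w(1+\tau)^2(2-\tau),\qquad x_2^{-2}=w(1-\tau)^2(2+\tau)
\]
for some $w>0$. The left side of the second equation is then $w(1-\tau^2)^2$, which by \eqref{eq:F} equals $F(x_1,x_2)^{-2}$. Now $F^{-2}-x_3^{-2}$ has opposite signs at the two points of a crossing. So if $x_3$ takes two values, \eqref{eq:limit} has a solution with $0<\vartheta<1$.

If $x_1$ or $x_2$ takes two values, $\nu$ has two steps $\tau<\tau'$ in $(-1,1)$. Put $W(\sigma)=\int_{-1}^\sigma(1-u^2)\,du$. The first equation is linear in $(W(\tau),W(\tau'))$. Its one-step solutions for the two points of the crossing lie in the interiors of two different sides of the triangle $0\le W(\tau)\le W(\tau')\le W(1)$. The open segment between them lies inside the triangle, and by continuity it contains a solution of the second equation.

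These solutions are non-degenerate. In the Jacobian of \eqref{eq:limit}, a step $\tau\in(-1,1)$ contributes a non-zero multiple of the column $(1,-\tau)$, and $\vartheta$ contributes a non-zero multiple of $(0,1)$. By the implicit function theorem, the solutions persist for large $L$ and then for small $\varepsilon$. There are finitely many crossings, so one choice of $L$ and $\varepsilon$ makes all their sets of levels admissible.

\paragraph{More invariants $\bullet$}
Suppose finitely many sets of $m$ levels are admissible for $(c_1,\dots,c_m)$. Choose $c_{m+1}$ larger than $t_{m+1}$ of all the corresponding staircases. Extend each staircase by the new level $h^{m+1}$, from its last step $\lambda_1$ up to $\rho/h$. This adds $h^{m+1-j}\rho^j-h^{m+1}\lambda_1^j$ to $t_j$. At $h=0$ the first $m$ equations are unchanged, and the last one is $t_{m+1}+\rho^{m+1}=c_{m+1}$. This system has a non-degenerate solution with $\rho>0$, which persists for small $h>0$. Doing this $m-4$ times produces the set $E$.

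Finally, replace all levels by nearby rational numbers and multiply them by a common denominator. Rescale $\lambda$ so that $c_1=1$. The staircases are now spectra of $N$-level states, for every $N$ that is at least the largest level. Openness in $\bc$ was noted above.

\paragraph{Hyperbolic slices $\bullet$}
Let $K(\sigma)$, $\sigma\in\R$, count the roots greater than $\sigma$, rescaled so that the total is $3$. The levels are now its values strictly between $0$ and $3$. Extend $K_0$ by the value $3$ for $\sigma<-L$. By Newton's identities, prescribing five coefficients amounts to $\int q\,(K-K_0)\,d\sigma=0$ for $\deg q\le4$. The large step at $-L$ may now move as well. So the two polynomials leading to \eqref{eq:limit} acquire the factor $1+\sigma/L$.

Replace $4L^{-4}$ by $20L^{-4}$ in $k_3$ and $\nu$. The limiting system is again \eqref{eq:limit}, with $\vartheta^4$ replaced by $5\vartheta^4-4\vartheta^5$. This function also runs from $0$ to $1$ with positive derivative on $(0,1)$, so the argument is unchanged. Further coefficients are added as above. For every large $n$ the levels can be approximated by multiples of $3/n$, which gives polynomials of degree $n$. \qed

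\section{Non-existence of linear models}\label{app:B}

In this Appendix we prove Proposition V. We assume that every finite $A$ has a model. From this we derive an analytic representation of $\Sigma$ by a determinant (Steps 1--6), and then show that no such representation exists (Step 7).

A \emph{box} is a product of three open intervals that meets $\Sigma$ and has compact closure in the octant. For points, $x<x'$ means $x_i<x'_i$ for all $i$. The letters $i,j,k$ denote a permutation of $1,2,3$.

\paragraph{Step 1. The web does not close $\bullet$}
\textit{Every box contains three upper and three lower points such that, for each $i$, the $i$-th coordinates of the two triples agree up to order.}

The ratio $F_1/F_2$ depends only on $x_1/x_2$. If $\partial_1\partial_2\log(F_1/F_2)$ vanished identically, this ratio would be a constant times a power of $x_1/x_2$. But $\phi'(\tau)/\phi'(-\tau)$ has finite non-zero limits at $\tau=\pm1$, and it is not constant. By analyticity, the box contains a point of $\Sigma$ where the mixed derivative is non-zero.

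Reparameterize $x_1$ and $x_2$ separately near this point, and subtract a constant from $F$. We obtain a function $\tilde F$ with $\tilde F(\alpha,0)=\tilde F(0,\alpha)=\alpha$. The mixed derivative of $\log(\tilde F_1/\tilde F_2)$ at the origin is still non-zero. For a symmetric function it would vanish. So there are arbitrarily small $\alpha,\beta$ with $\tilde F(\alpha,\beta)>\tilde F(\beta,\alpha)$. For $\alpha'$ and $\beta'$ slightly larger than $\alpha$ and $\beta$,
\[
\tilde F(\alpha,\beta)>\tilde F(\beta',\alpha'),\qquad
\tilde F(\beta',0)>\tilde F(0,\beta),\qquad
\tilde F(0,\alpha')>\tilde F(\alpha,0).
\]
For each inequality choose $x_3$ so that $f>0$ at the left-hand argument and $f<0$ at the right-hand one. A small perturbation of the coordinates moves all six points into $D$.

\paragraph{Step 2. A sum of five monomials $\bullet$}
Exhaust $D$ by finite product sets and choose a model of each. Let $\mathbb{K}$ be the ordered field of real sequences modulo a non-principal ultrafilter. The sequence of models defines a model $g_i:D_i\to\mathbb{K}^3$ of all of $D$.

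An element of $\mathbb{K}$ is \emph{finite} if its absolute value is bounded by a real number. It is then infinitely close to a unique real number, its \emph{standard part}. We write $a\ll b$ if $Ca<b$ for every real $C>0$. We write $a\lesssim b$ if $a\le Cb$ for a real constant $C$ that does not depend on the points or intervals under consideration.

The determinant $\det(g_1(x_1),g_2(x_2),g_3(x_3))$ is non-zero and has opposite signs at the two points of a crossing. Crossings in the third coordinate show that its sign is $\epsilon(x_1,x_2)\,\mathrm{sign}f$, with $\epsilon=\pm1$. Any change of $x_1$ alone, or of $x_2$ alone, becomes a crossing for a suitable $x_3$. Hence $\epsilon$ is constant.

Fix $x^*\in\Sigma$ and a lower point $o<x^*$ close to it, and use $e_i=g_i(o_i)$ as a basis. The determinant is then positive at lower points and negative at upper points. Let $x_i$ be equal to $o_i$ or close to $x_i^*$. Replacing $o_i$ by $x_i$ in $o$ gives a lower point. So, after a positive rescaling,
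\[
g_i(x_i)=e_i-\gamma_{ij}(x_i)\,e_j-\gamma_{ik}(x_i)\,e_k,\qquad \gamma_{ij}(o_i)=0 .
\]

Let $x<x'$ be two such values of $x_i$. As $o$ is close to $x^*$, there is $y\in D_j$ such that $(x,y,o_k)$ is lower and $(x',y,o_k)$ is upper; the coordinates are listed in the order $i,j,k$. Write the positive relation of this crossing as
\[
\lambda g_i(x)+\lambda'g_i(x')+\mu g_j(y)+\mu' e_k=0 .
\]
Insert it as row $j$ of a determinant whose rows $i$ and $k$ are $g_i(x)$ and $e_k$. Then $\lambda'(\gamma_{ij}(x')-\gamma_{ij}(x))$ equals $\mu$ times the determinant at a lower point, and so it is positive.

Hence, on a box around $x^*$, all six entries $\gamma_{ij}$ are positive and increasing. The determinant equals $1-M$, where
\[
M=\gamma_{12}\gamma_{21}+\gamma_{13}\gamma_{31}+\gamma_{23}\gamma_{32}
+\gamma_{12}\gamma_{23}\gamma_{31}+\gamma_{13}\gamma_{32}\gamma_{21}.
\]
Thus $M<1$ at the lower points of this box and $M>1$ at its upper points.

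\paragraph{Step 3. Removing the steep entries $\bullet$}
Call an entry \emph{tame} on an interval if the ratios of its values are bounded by a real constant. Call it \emph{steep} if $\gamma_{ij}(x)\ll\gamma_{ij}(x')$ whenever $x<x'$. An increasing function that is not steep is tame on some subinterval. We apply this to each entry in turn, using intervals in the projections of the part of $\Sigma$ inside the current box. This gives a box $B$ on which every entry is tame or steep.

Write $M=G+\sum_aL_a$, where the $L_a$ are the monomials that contain a steep entry. Then:
\begin{itemize}
\item[a)] $1-G$ is the determinant with the steep entries replaced by zero;
\item[b)] $L_a(x)\ll L_a(x')$ whenever $x<x'$;
\item[c)] the increment of $G$ over an interval of one coordinate changes by at most a fixed real factor when the other two coordinates are varied in $B$.
\end{itemize}

\textit{We claim that on a smaller box $G<1$ at lower points and $G>1$ at upper points.} The first inequality is clear. Suppose the second fails on every smaller box. Then there is an upper point $p$ with $G(p)\le1$, so close to a fixed point of $\Sigma\cap B$ that $B'=\{x\in B\mid x<p\}$ is again a box.

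Put $h_0=1-G(p)$. Let $h_i(x_i)$ be the decrease of $G$ when $p_i$ alone is replaced by $x_i$. These functions are non-negative and non-increasing on $B'$. Put $h=\max(h_0,\dots,h_3)$ and $L=\max_aL_a$. By c) we have $h\lesssim1-G\lesssim h$. Therefore $L\lesssim h$ at lower points and $h\lesssim L$ at upper points.

Every lower point has a strictly larger lower point in $B'$, and every upper point has a strictly smaller upper one. So b) absorbs the constants:
\[
L<h\ \text{ at lower points},\qquad L>h\ \text{ at upper points}.
\]
The finitely many sets $\{L_a>h\}$ are closed upwards and cover the upper points. Their closures in $\R^3$ cover $\Sigma\cap B'$, so one of these closures contains a non-empty open piece of $\Sigma$. An upper point sufficiently near a fixed point of this piece strictly exceeds some point of the piece, and hence some point of the set. So for one index $a$ we have $L_a>h$ at all upper points of a smaller box.

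Apply the same argument to the sets $\{L_a<h_b\}$, $0\le b\le3$, which are closed downwards and cover the lower points. We get one index $b$ and a box on which $L_a>h_b$ at upper points and $L_a<h_b$ at lower points.

Both $L_a$ and $h_b$ are products of non-negative functions of one variable. So the product of $L_a$ over the three upper points of Step 1 equals its product over the three lower points, and the same holds for $h_b$. This contradicts the two strict inequalities, and the claim follows. From now on $B$ denotes a box on which it holds.

\paragraph{Step 4. A non-degenerate real limit $\bullet$}
For an interval $I$ in the $i$-th side of $B$, with ends in $D_i$, let $\mu_i(I)$ be the increment of $G$ over $I$ when the other coordinates have fixed reference values. Choose a smaller box $B'$ such that every line through $B'$ parallel to an axis meets $\Sigma$ inside $B$. Let the real number $C$ exceed the ratio of the upper and lower bounds for the partial derivatives of $f$ on $B$.

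Let $I=[x,x']$ and $J=[y,y']$ lie in the sides $i$ and $j$ of $B'$, with $|J|\ge C|I|$. Then $f(x,y',z)>f(x',y,z)$ for all $z$ in the $k$-th side of $B$. So for a suitable $z$ the point $(x',y,z)$ is lower and $(x,y',z)$ is upper. Hence
\[
G(x',y,z)-G(x,y,z)<G(x,y',z)-G(x,y,z).
\]
By c), $\mu_i(I)\lesssim\mu_j(J)$ and $\mu_j(J)>0$.

For arbitrary $I$ and $J$, cut each into equal parts, so that the parts of $J$ are between $C$ and $2C$ times as long as those of $I$. Compare the part of $I$ with the largest increment and the part of $J$ with the smallest. This gives $\mu_i(I)/|I|\lesssim\mu_j(J)/|J|$, for all $i\ne j$. Consequently there is $\delta\in\mathbb{K}$, $\delta>0$, such that
\[
\delta|I|\lesssim\mu_i(I)\lesssim\delta|I|\qquad\text{for all $i$ and $I$.}
\]

The function $(1-G)/\delta$ has finite differences and takes both signs on $B'$, so it is finite there. Its standard part extends to a real Lipschitz function $\Phi$ on $B'$ that is strictly decreasing in each variable. It is non-negative at lower points and non-positive at upper points. Therefore \textit{the zero set of $\Phi$ is exactly $\Sigma\cap B'$.}

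\paragraph{Step 5. The limit is a determinant $\bullet$}
\textit{There are Lipschitz functions $a_i$ with values in $\R^3$ such that}
\begin{equation}\label{eq:det}
\Phi(x)=\det\bigl(a_1(x_1),a_2(x_2),a_3(x_3)\bigr).
\end{equation}

By a), $(1-G)/\delta$ has this form over $\mathbb{K}$, with some vectors $\tilde g_i(x_i)$. Regarded as a kernel in $x_i$ and $(x_j,x_k)$, it has vanishing $4\times4$ minors, and so does $\Phi$. Thus the functions of $x_i$ obtained from $\Phi$ by fixing $x_j,x_k$ span a finite-dimensional space of Lipschitz functions. Choose a finite set $T_i\subset D_i$ and functions $\ell_{i,u}$ in this space such that $\psi=\sum_{u\in T_i}\psi(u)\ell_{i,u}$ for all its members $\psi$. Then
\[
\Phi(x)=\sum_{u\in T_1\times T_2\times T_3}\Phi(u)\prod_i\ell_{i,u_i}(x_i).
\]
By multilinearity it is enough to prove \eqref{eq:det} on the finite grid $T_1\times T_2\times T_3$.

Fix a grid point $u$. Since $u\notin\Sigma$, we have $\Phi(u)\ne0$. Let $q_{i1}(x_i),q_{i2}(x_i),q_{i3}(x_i)$ be the coordinates of $\tilde g_i(x_i)$ in the basis $\tilde g_1(u_1),\tilde g_2(u_2),\tilde g_3(u_3)$. Each principal minor of this matrix is a value of $(1-G)/\delta$ divided by its value at $u$, and so it is finite. Hence $q_{ii}$ and $q_{ij}q_{ji}$ are finite. The sum and the product of $q_{12}q_{23}q_{31}$ and $q_{13}q_{32}q_{21}$ are finite too, so each of them is finite.

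Put $w_{ij}=\max_{T_i}|q_{ij}|$. The product of the $w_{ij}$ along any cycle is finite. Let $d_i\ge1$ be the largest product along a path that starts at $i$ and repeats no index, the trivial path counting as $1$. Prefixing $i$ to a path from $j$, and splitting off a cycle if necessary, shows that $w_{ij}d_j/d_i$ is finite. So the conjugate matrix $(q_{ij}d_j/d_i)$ has finite entries and the same determinant. Taking standard parts and multiplying the first row by $\Phi(u)$ gives \eqref{eq:det} on the grid.

\paragraph{Step 6. Analyticity $\bullet$}
Let $U=\Sigma\cap B'$. At $x\in U$, any two of the vectors $a_i(x_i)$ are independent, since otherwise $\Phi$ would vanish on a segment parallel to an axis. The three vectors therefore have a common normal direction $P(x)\in\R\mathrm{P}^2$.

If $P(x)=P(x')$, then $\Phi$ vanishes at each point obtained by replacing one coordinate of $x$ by that of $x'$. This forces $x=x'$. So $P$ is injective, and it maps each curve $x_i=\mathrm{const}$ into the projective line $a_i(x_i)^\perp$. From now on only the directions of the $a_i$ matter. We normalize them to unit length on the projections of $U$.

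\textit{Smoothness.} Write $U$ locally as $x_3=\zeta(x_1,x_2)$, with partial derivatives $\zeta_1,\zeta_2\ne0$. For a smooth bump function $\chi$, the vector
\[
V(x_1)=\int\chi(y)\,a_2(y)\times a_3(\zeta(x_1,y))\,dy
\]
is orthogonal to $a_1(x_1)$. Since $P$ is injective, two narrow bumps at different points of a curve $x_1=\mathrm{const}$ give independent vectors $V$ and $\tilde V$. So locally $a_1=\pm V\times\tilde V/|V\times\tilde V|$. Integration by parts gives
\[
V'(x_1)=-\int\partial_y\Bigl(\chi\,\frac{\zeta_1}{\zeta_2}\,a_2\Bigr)\times a_3(\zeta(x_1,y))\,dy .
\]
The first factor is bounded in $y$ and smooth in $x_1$. So if $a_3$ is locally of class $C^{l,1}$, then $a_1$ is locally of class $C^{l+1,1}$. Permuting the indices and using induction, we see that all $a_i$ are smooth, and so is $P$.

\textit{Analyticity.} Being smooth and injective, $P$ has rank two on some open part of $U$. We shrink this part so that $P$ takes values in an affine chart $\R^2$. Let $X_i$ be a non-vanishing analytic vector field along the curves $x_i=\mathrm{const}$. These curves are mapped into straight lines, so $X_iP\wedge X_i^2P=0$.

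Apply $X_j^2$ to this equation, and $X_i^2$ to the equation with index $j$. This expresses $X_iP\wedge X_i^2X_j^2P$ and $X_jP\wedge X_i^2X_j^2P$ through derivatives of order at most three. As $X_iP$ and $X_jP$ are independent, $X_i^2X_j^2P$ is an analytic function of the point and of the 3-jet of $P$.

If $\xi_1,\xi_2,\xi_3$ are pairwise independent linear forms in two variables, every binary quintic can be written uniquely as
\[
l_1\xi_2^2\xi_3^2+l_2\xi_1^2\xi_3^2+l_3\xi_1^2\xi_2^2
\]
with linear forms $l_i$. Indeed, if this sum vanishes then $\xi_i^2$ divides $l_i$, so all $l_i=0$, and both spaces have dimension six. Applied to the symbols of the $X_i$, this shows that all fifth derivatives of $P$ are analytic functions of the point and of the 4-jet.

Along the rays from a fixed point, the 4-jet therefore solves an ordinary differential equation that is analytic in all variables and in the direction of the ray. Hence $P$ is analytic. So is the direction of each $a_i$, which is the cross product of two values of $P$ on a curve $x_i=\mathrm{const}$.

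\paragraph{Step 7. Continuation to the apex of the cone $\bullet$}
Choose a point $\bar x\in\Sigma$ near which these directions are analytic. Use the coordinates $y_i=x_i/\bar x_i$. Let $b_i(y)$ be $a_i(y\bar x_i)$, rescaled so that one fixed component equals $1$. The $b_i$ are analytic near $y=1$.

Let $p\ne q$ be points of $\Sigma$ near $(1,1,1)$ with $p_i=q_i=1$. Since $\Sigma$ is a cone, for $y$ near $1$ we have
\begin{equation}\label{eq:rec}
b_i(y)\ \parallel\ \bigl(b_j(p_jy)\times b_k(p_ky)\bigr)\times\bigl(b_j(q_jy)\times b_k(q_ky)\bigr)\ \ne\ 0 .
\end{equation}
This expresses $b_i$ rationally through $b_j$ and $b_k$.

On the curves $y_1=1$ and $y_2=1$ the other two coordinates increase together. So for $i=1,2$ we can choose $p,q$ with the other coordinates larger than $\rho^2$, for some $\rho>1$. For $i=3$ we choose them with coordinates larger than $1/\rho$. Suppose all $b_i$ are meromorphic on $(y_0,1]$. Then \eqref{eq:rec} continues $b_1$ and $b_2$ to $(y_0/\rho^2,1]$, and after that it continues $b_3$ to $(y_0/\rho,1]$. We repeat this, and argue symmetrically for $y>1$. All $b_i$ become meromorphic on $(0,\infty)$.

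To reach $y=0$, fix two different values $z,z'$ of $y_3$ near $1$. Let $y_2=\psi_z(y_1)$ describe the curve $y_3=z$ on $\Sigma$. By \eqref{eq:F}, and since $\phi'(-1)\ne0$, the function $\psi_z$ continues as an analytic, positive and non-constant function to a neighbourhood of $[0,1]$. Near $y=1$,
\[
b_1(y)\ \parallel\ \bigl(b_2(\psi_z(y))\times b_3(z)\bigr)\times\bigl(b_2(\psi_{z'}(y))\times b_3(z')\bigr)\ \ne\ 0 .
\]
This continues $b_1$ meromorphically through $0$. The same applies to $b_2$, and then to $b_3$ by \eqref{eq:rec}.

Multiply each $b_i$ by a polynomial to remove its poles on $[0,1]$. The function
\[
\Psi=\det\bigl(b_1(y_1),b_2(y_2),b_3(y_3)\bigr)
\]
is then analytic near $[0,1]^3$ and is not identically zero. For $p\in\Sigma$ near $(1,1,1)$ it vanishes at $yp$ for $y$ near $1$, and hence for all $y\in[0,1]$. So the lowest non-zero homogeneous term $H$ of its Taylor series at the origin vanishes on an open piece of $\Sigma$.

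For fixed $y_3$, the function $\Psi$ is a bilinear form of rank at most two in $b_1$ and $b_2$. Its $3\times3$ minors as a kernel in $(y_1,y_2)$ therefore vanish. This property passes to $H$, which is a limit of rescalings of $\Psi$. Returning to the coordinates $x_i$ and setting $x_3=-1$, we obtain a non-zero polynomial
\[
u_1(x_1)v_1(x_2)+u_2(x_1)v_2(x_2)
\]
that vanishes on an arc of the curve $(\phi(-\tau),\phi(\tau))$. It is not a single product, because neither coordinate is constant on this arc. So $R=u_1/u_2$ and $\tilde R=-v_2/v_1$ are non-constant rational functions, and
\[
R(\phi(-\tau))=\tilde R(\phi(\tau))=:\Theta(\tau).
\]

Continuation around $\tau=2$ changes the sign of $\phi(-\tau)$ and preserves $\phi(\tau)$. Hence $R$ is even. Continuation around $\tau=-2$ shows in the same way that $\tilde R$ is even. Since
\[
\phi(\pm\tau)^2=(2\pm\tau)+\frac1{2\pm\tau}-2,
\]
$\Theta$ is a non-constant rational function of $\tau$ that is invariant under both involutions $2\pm\tau\mapsto1/(2\pm\tau)$. Their composition is
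\[
\tau\ \mapsto\ \frac{7\tau+12}{4\tau+7}.
\]
Its matrix has the eigenvalues $7\pm4\sqrt3$, so this map has infinite orbits. A non-constant rational function has finite fibres and cannot be invariant under it. This contradiction proves Proposition V. \qed

\end{document}
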